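# Growing uniform random forests, and Gibbs fragmentations beyond the solvable models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the uniform random forest on $n$ labelled vertices can be grown one edge at a time, remaining exactly uniform at every step. Consequently the arboreal gas on the complete graph is stochastically increasing in its parameter. This answers both forms of a question of Martin and Yeo. The same holds for Stockmayer's model of branched polymers. We also give a general sufficient condition in the existence problem of Berestycki and Pitman for Gibbs fragmentation processes. Finally, we construct such processes for Ewens–Pitman partitions for every $\alpha\in[-1,1)$, answering a question of Goldschmidt, Martin and Spanò in that range.

## 1. Introduction

Given positive weights $(w_j)$, the *Gibbs law* on partitions of $[n]$ into $k$ blocks is
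$$p_{n,k}(\pi)=\frac{w(\pi)}{B_{n,k}},\qquad w(\pi)=\prod_{C\in\pi}w_{|C|},$$
where $B_{n,k}$ is the normalizing constant. A *Gibbs fragmentation* of $[n]$ is a random sequence $(\Pi_1,\dots,\Pi_n)$ in which $\Pi_k$ has law $p_{n,k}$ and $\Pi_{k+1}$ refines $\Pi_k$. Berestycki and Pitman [2, Problem 1] asked for which weights such a process exists.

### Previous results

Berestycki and Pitman constructed Gibbs fragmentations for $w_j=\prod_{i=2}^j(ic+jb)$, and showed that their splitting rule works for no other weights. This family contains the *rooted* forests, $w_j=j^{j-1}$, treated by Pitman [11].

Goldschmidt, Martin and Spanò [6] settled the case $w_j=(j-1)!$. They asked about the Ewens–Pitman weights
$$w_j=(1-\alpha)(2-\alpha)\cdots(j-1-\alpha),\qquad \alpha<1. \tag{1}$$
Apart from limiting cases, these are exactly the weights of exchangeable Gibbs partitions of $\mathbb N$ [5]. Existence was known for $\alpha=0$ by [6], and for $\alpha=-1$ and $\alpha=1/2$, which belong to the family of [2]. It was known to fail when $-\alpha$ is sufficiently large [6].

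A basic model outside both families is the uniform *unrooted* forest $F(n,m)$ on $[n]$ with $m$ edges. It has a phase transition at $m=n/2$ [10]. Its canonical version is the *arboreal gas*, which gives a forest $F$ probability proportional to $\beta^{|F|}$. Equivalently, this is $G(n,p)$ conditioned to be acyclic, with $\beta=p/(1-p)$; see [1].

Martin and Yeo [9] posed as open the question whether these two models are stochastically increasing. They constructed a coupling that is monotone with high probability in a restricted range of parameters. Monotonicity of the arboreal gas was proved on wired regular trees by Easo [3], and is recorded as open, in the setting of $\mathbb Z^d$, by Halberstam and Hutchcroft [7].

The obvious construction fails. Adding a uniformly chosen admissible edge to $F(4,2)$ produces a star with probability $4/15$, rather than $1/4$.

### New results

Fix $h\in(-\infty,0]\cup\{\frac13,\frac14,\frac15,\dots\}$, and give a forest $F$ on $[n]$ the weight
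$$W(F)=\prod_{v\in[n]}\ \prod_{i=0}^{\deg_F(v)-1}(1-ih).$$
For $h=0$ all forests have equal weight. For $h=1/D$ this is Stockmayer's model [12] of acyclic polymers made of monomers with $D$ bonding sites. The cases $h>0$, $h=0$ and $h<0$ are unrooted counterparts of the binomial, Poisson and negative binomial models of [2].

**Theorem 1.** *For every $n$ there is a random sequence $F_0\subset F_1\subset\dots\subset F_{n-1}$ of forests on $[n]$ such that $F_m$ has law proportional to $W$ on the forests with $m$ edges. In particular, there is a coupling with*
$$F(n,0)\subset F(n,1)\subset\dots\subset F(n,n-1).$$

**Corollary 2.**

1. *The arboreal gas on $K_n$ is stochastically increasing in $\beta$.*
2. *Gibbs fragmentations exist for all $n$ when $w_j=j^{j-2}$, and more generally when $w_j=\prod_{i=0}^{j-3}(j-(j+i)h)$.*
3. *The forests on $[n]$, ordered by inclusion, satisfy the LYM inequality and hence have the Sperner property.*

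*Proof.* For (1), the number of edges has a monotone likelihood ratio in $\beta$, so it is stochastically increasing. Sample it independently of the sequence in Theorem 1. For (2), take the components of $F_{n-k}$. Prüfer's code and the Vandermonde identity show that $w_j$ is the total weight of the trees on $j$ vertices. For (3), the random chain $(F_m)$ with $h=0$ meets any antichain at most once; take expectations. ∎

Monotonicity is not inherited by subgraphs of $K_n$. Take an edge $uv$ and five further vertices, each joined to both $u$ and $v$. For the arboreal gas on this graph, direct counting gives
$$\frac1{\mathbb P_\beta(uv\in F)}=1+\frac1\beta+\frac{5\beta}{1+2\beta}.$$
Thus $\mathbb P_\beta(uv\in F)$ is strictly *decreasing* for $\beta>2+\sqrt5$. No argument valid for all graphs can therefore prove Theorem 1.

Our second result requires no exact formula for the weights.

**Theorem 3.** *Suppose that $w_j/j!$ is log-convex and that $B_{j,2}/w_j$ is nondecreasing in $j$. Then a Gibbs fragmentation exists for every $n$. The second hypothesis holds whenever $w_j/(j-1)!$ is log-concave.*

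This is an infinite-dimensional class of weights. It includes, for example, $w_j=j!\,j^{-\gamma}$ for all $0\le\gamma\le1$.

Neither hypothesis can be dropped. The weights $w_j=1$ satisfy the second one, but admit no Gibbs fragmentation for large $n$ [2]. The weights $w_j=j!\,14^{\max(j-4,0)}$ satisfy the first one. For these weights and $n=6$, the probability of having no singleton would have to increase from $3/31$ at $k=2$ to $1/10$ at $k=3$, which is impossible.

**Theorem 4.** *For the Ewens–Pitman weights (1), a Gibbs fragmentation exists for every $n$ if $-1\le\alpha<1$. If $\alpha\le-8$, none exists when $n$ is even and sufficiently large.*

In particular, Theorem 4 covers all the Poisson–Dirichlet$(\alpha,\theta)$ partitions with $0\le\alpha<1$. We do not settle the range $-8<\alpha<-1$, and we do not characterize all weights in the Berestycki–Pitman problem.

Section 2 proves Theorem 1. Sections 3 and 4, which are independent of Section 2, prove Theorems 3 and 4.

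## 2. Growing forests

We first prove two inequalities that compare trees with two-component forests. Applied inside larger forests, they give $2(k-1)$ inequalities between biased versions of the laws with $k$ and $k-1$ trees. We then find a positive combination of these inequalities in which all the biases cancel.

For uniform forests the reader may set $h=0$ throughout. Free mass, defined next, is then just the number of vertices.

### 2.1 Notation

Put $g=1-2h>0$ and $[r]_d=r(r-h)\cdots(r-(d-1)h)$. Call $r$ a *mass* if $r=1-ih\ge0$ for some integer $i\ge0$. If $r$ is a mass, then $[r]_d\ge0$ for all $d$. If moreover $r>0$, then $r-h$ is also a mass.

On a vertex set with masses $(r_v)$, define
$$W(F)=\prod_v[r_v]_{\deg_F(v)},\qquad m_v=m_v(F)=r_v-h\deg_F(v).$$
The *free mass* of a set of vertices is the sum of $m_v$ over that set. We use two immediate facts.

* If $u,v$ lie in different trees of $F$, then $W(F+uv)=W(F)\,m_um_v$.
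* For forests containing a prescribed edge $uv$, we may delete that edge and lower the masses of $u$ and $v$ by $h$. This removes the constant factor $r_ur_v$ from $W$ and changes no free mass.

If all masses are $1$, a tree with $x$ vertices has free mass $gx+2h\ge1$.

Let $f$ be any real function on forests that is nondecreasing under the addition of edges. For a function $A$ on forests, write
$$\langle A\rangle_k=\sum_{F\text{ with }k\text{ trees}}A(F)\,W(F)\,f(F).$$
All inequalities below hold for every such $f$, with no assumption on its sign.

### 2.2 Two trees versus one

**Lemma 5.** *Consider $s$ vertices with arbitrary masses. Let $X,Y$ be the free masses of the trees of a two-component forest. Then*
$$\langle XY\rangle_2\le(s-1)\langle1\rangle_1.$$

*Proof.* Sum $W(T)f(T-e)\le W(T)f(T)$ over all spanning trees $T$ and all edges $e\in T$. ∎

The next lemma is the main step. Its recursion over the subtrees at the root is in the spirit of the leaf-growth couplings of Luczak and Winkler [8]; see also [4].

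**Lemma 6.** *Let $V$ consist of a root $o$ of mass $r$ and $N$ vertices of mass $1$. Put $R=r+gN$, and let $Z$ be the free mass of the tree containing $o$. Then*
$$\langle Z(Z-h)\rangle_2\le\tfrac12N(R+r-1)\,\langle1\rangle_1 .$$

*Proof.* We use induction on $N$. If $N=0$ or $r=0$, both sides vanish. So assume $N\ge1$ and $r>0$.

Fix $v\in U\subseteq V\setminus\{o\}$, and put $x=|U|$. Consider the spanning trees that consist of a tree on $U$, a tree on $V\setminus U$, and the edge $ov$. Let $\Sigma(U,v)$ be the sum of $Wf$ over these trees. In each of them, the free masses of $U$ and $V\setminus U$ are
$$X=gx+h,\qquad Y=r-h+g(N-x),\qquad X+Y=R.$$

We obtain four inequalities, each with a multiple of $\Sigma(U,v)$ on its larger side. In (a)–(c), we keep the edge $ov$, fix the tree on the other part, apply the stated result, and sum over the fixed tree with its weight. The masses of $v$ and $o$ are then $1-h$ and $r-h$. In (d) we use $f(T-ov)\le f(T)$.

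| | Inequality | Multiple of $\Sigma(U,v)$ | Coefficient |
|---|---|---|---|
| (a) | induction in $U$, rooted at $v$ | $g\binom x2$ | $R+h+Y$ |
| (b) | Lemma 5 in $U$ | $x-1$ | $Y$ |
| (c) | induction in $V\setminus U$, rooted at $o$ | $\frac12(N-x)(Y+r-h-1)$ | $gx$ |
| (d) | deletion of $ov$ | $1$ | $Y$ |

The coefficients are nonnegative, because $Y\ge0$ and $R+h\ge r+1-h>0$. Multiply each inequality by its coefficient, add the four, and sum over all $(U,v)$.

*The larger side.* Put $u=r-h$. We have $g(x-1)=X+h-1$ and $g(N-x)=Y-u$. Hence the total multiple of $\Sigma(U,v)$ is
$$
\begin{aligned}
&\tfrac x2\big[(R+h+Y)(X+h-1)+2Y+(Y-u)(Y+u-1)\big]\\
&\qquad=\tfrac x2\big[(R+h)(R+h-1)-u(u-1)\big]\\
&\qquad=\tfrac x2\,(R-r+2h)(R+r-1).
\end{aligned}
$$
A given spanning tree occurs once for each of its edges at $o$, and the corresponding values of $x$ sum to $N$. So the larger side equals
$$(R-r+2h)\cdot\tfrac12N(R+r-1)\,\langle1\rangle_1. \tag{2}$$

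*The smaller side.* Fix a two-component forest $F$. We compute the coefficient of $W(F)f(F)$. Let $I$ be the free mass of the tree not containing $o$, so that $Z+I=R+2h$.

Each edge $ov$ of $F$ separates the root tree into a part containing $v$ and a part containing $o$. Let $P$ and $Q$ be their respective free masses in $F$. Then
$$P+Q=Z,\qquad \sum_{v:\,ov\in F}(P-h)=Z-r .$$
The forest $F$ arises in the following ways.

* In (a) and (b), it arises once for each edge $ov$. Here $U$ is the union of the part containing $v$ and the second tree. Thus $Y=Q$, and the contribution is $(R+h+Q)P(P-h)+QPI$.
* In (c), it arises once for each edge $ov$. Here $U$ is the part containing $v$. Thus $gx=P-h$, and the contribution is $(P-h)Q(Q-h)$.
* In (d), $U$ is the second tree and $v$ is any of its vertices. Thus $Y=Z-h$, and the total contribution is $(r-h\deg_F(o))\,I(Z-h)$.

Split the last contribution into $rI(Z-h)$ and one term $-hI(Z-h)$ for each edge at $o$. Since $PQ-h(Z-h)=(P-h)(Q-h)$, the terms attached to one edge $ov$ add up to
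$$(P-h)\big[(R+h+Q)P+(Q-h)(I+Q)\big]=(P-h)\big[(R+h)Z-hI\big].$$
Here we used $P+Q+I=R+2h$. The coefficient of $W(F)f(F)$ is therefore
$$
\begin{aligned}
(Z-r)\big[(R+h)Z-hI\big]+rI(Z-h)&=Z\big[(Z-r)(R+h)+(r-h)I\big]\\
&=(R-r+2h)\,Z(Z-h).
\end{aligned}
$$
Compare this with (2), and divide by $R-r+2h=gN+2h>0$. ∎

**Lemma 7.** *On $s$ vertices of mass $1$, with $X,Y$ as in Lemma 5,*
$$\big\langle X(X-h)+Y(Y-h)-XY\big\rangle_2\le g\binom s2\langle1\rangle_1 .$$

*Proof.* Lowering the mass of a vertex $o$ to $1-h$ multiplies $W(F)$ by $m_o(F)$. It also lowers the free mass of the tree containing $o$ by $h$. Apply Lemma 6 with $r=1-h$, and sum over all choices of $o$. With $S=gs+2h=X+Y-2h$, this gives
$$\big\langle X(X-h)(X-2h)+Y(Y-h)(Y-2h)\big\rangle_2\le S\,g\binom s2\langle1\rangle_1 .$$
The polynomial on the left factors as
$$(X+Y-2h)\big[X(X-h)+Y(Y-h)-XY\big].$$
Divide by $S>0$. ∎

### 2.3 Many trees

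Now work on $[n]$ with all masses equal to $1$, and fix $2\le k\le n$. Every forest with $k$ trees has total free mass
$$M=gn+2hk\ge k,$$
and every forest with $k-1$ trees has total free mass $M-2h$.

Suppose a forest has trees with free masses $X_1,\dots,X_\kappa$. Let $E_l$ be the sum of $X_{i_1}\cdots X_{i_l}$ over ordered $l$-tuples of distinct indices, with $E_0=1$. Superscripts will indicate omitted trees. For $l\ge1$,
$$
\begin{gathered}
\sum_iE^{(i)}_{l-1}=(\kappa-l+1)E_{l-1},\qquad
\sum_iX_iE^{(i)}_{l-1}=E_l,\\
l\sum_iX_i^2E^{(i)}_{l-1}=E_1E_l-E_{l+1}.
\end{gathered}\tag{3}
$$

**Lemma 8.** *Put $\Delta_l=E_l-(k-l)E_{l-1}$. For $1\le l\le k-1$,*
$$g\,\langle E_{l+1}\rangle_k\le\langle2\Delta_l\rangle_{k-1} \tag{A$_l$}$$
*and*
$$
\begin{aligned}
&g\,\big\langle2(k-l)(M-hl)E_l-(2k-l)E_{l+1}\big\rangle_k\\
&\qquad\le\big\langle(M-2h-l)E_l-E_{l+1}-2hl\,\Delta_l\big\rangle_{k-1}.
\end{aligned}\tag{B$_l$}
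$$

*Proof.* Let $U\subseteq[n]$ be nonempty, and let $H$ be a forest on $[n]\setminus U$ with $k-2$ trees. Apply Lemma 5 or Lemma 7 on $U$ to the function $f(H\cup\cdot)$. Multiply by $W(H)E_{l-1}(H)\ge0$, and sum over $U$ and $H$.

For a tree of size $s$ and free mass $S$, we have $g(s-1)=S-1$ and $2g^2\binom s2=(S-2h)(S-1)$.

Lemma 5, multiplied by $2g$, therefore gives
$$g\,\Big\langle\sum_{i\ne j}X_iX_jE^{(i,j)}_{l-1}\Big\rangle_k\le\Big\langle2\sum_i(X_i-1)E^{(i)}_{l-1}\Big\rangle_{k-1}.$$
By (3), this is (A$_l$).

On forests with $k$ trees, (3) also gives $\sum_{j\ne i}E^{(i,j)}_{l-1}=(k-l)E^{(i)}_{l-1}$. So Lemma 7, multiplied by $2gl$, gives
$$
\begin{aligned}
&g\,\Big\langle2l(k-l)\sum_iX_i(X_i-h)E^{(i)}_{l-1}-lE_{l+1}\Big\rangle_k\\
&\qquad\le\Big\langle l\sum_i(X_i-2h)(X_i-1)E^{(i)}_{l-1}\Big\rangle_{k-1}.
\end{aligned}
$$
By (3), this is (B$_l$). ∎

### 2.4 Proof of Theorem 1

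Put $c_l=2(k-l-1)$, so that $c_{k-1}=0$. Start from $a_k=b_k=d_k=0$ and $b_{k-1}=1$. For $l=k-1,k-2,\dots,1$, define
$$
\begin{aligned}
d_l&=2(1-h)\,b_l+c_l\,d_{l+1},\\
a_l&=\big((1-h)l+2\big)b_l+c_l\,(a_{l+1}+d_{l+1}),\\
b_{l-1}&=(M-hl)\,b_l+a_l+d_l .
\end{aligned}\tag{4}
$$
Since $h<1$ and $M\ge k$, the numbers $a_l,b_l,d_l$ are positive for $1\le l\le k-1$. Moreover,
$$a_l+hl\,b_l\ge(l+2)b_l>0.$$
We may therefore form the inequality
$$\sum_{l=1}^{k-1}\Big[(a_l+hl\,b_l)\,(\mathrm A_l)+b_l\,(\mathrm B_l)\Big]. \tag{5}$$

*Left side of (5).* For $1\le l\le k-1$, the coefficient of $gE_{l+1}$ is
$$a_l+hl\,b_l-(2k-l)b_l+c_l\big(M-h(l+1)\big)b_{l+1}.$$
By the third line of (4), the last term equals $c_l(b_l-a_{l+1}-d_{l+1})$. This also holds for $l=k-1$, where both expressions vanish. By the second line of (4), the coefficient is thus
$$\big(l+2-(2k-l)+c_l\big)b_l=0.$$
Only a multiple of $E_1=M$ remains. So the left side is $C\langle1\rangle_k$, where
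$$C=2g(k-1)(M-h)M\,b_1>0.$$

*Right side of (5).* This side is
$$\Big\langle\sum_{l=1}^{k-1}\Big[2a_l\Delta_l+b_l\big((M-2h-l)E_l-E_{l+1}\big)\Big]\Big\rangle_{k-1}.$$
Here $E_k=0$, as there are only $k-1$ trees. For $2\le l\le k-1$, the coefficient of $E_l$ is
$$
\begin{aligned}
&2a_l-c_la_{l+1}+(M-2h-l)b_l-b_{l-1}\\
&\qquad=a_l-d_l-c_la_{l+1}-\big((1-h)l+2h\big)b_l=0 .
\end{aligned}
$$
The first equality uses the third line of (4). The second is the difference of its first two lines. Only multiples of $E_0=1$ and $E_1=M-2h$ remain. So the right side is $C'\langle1\rangle_{k-1}$, for a constant $C'$ that does not depend on $f$.

We have proved that
$$C\langle1\rangle_k\le C'\langle1\rangle_{k-1}$$
for every nondecreasing $f$. Taking $f=1$ and $f=-1$ shows that the two measures being compared have the same total mass. This mass is positive, since unions of paths have positive weight.

After normalization, the law with $k$ trees is therefore stochastically dominated by the law with $k-1$ trees. On a finite poset, stochastic domination is equivalent to the existence of an ordered coupling (Strassen [13]). Composing these couplings for $k=n,n-1,\dots,2$ as a Markov chain proves Theorem 1. ∎

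As a numerical check, take $h=0$, $n=6$ and $k=4$. Then (4) gives $C=37584$ and $C'=9072$. There are $105$ forests with four trees and $435$ with three, and indeed $105\,C=435\,C'$.

## 3. A general construction of Gibbs fragmentations

It suffices to construct, for each $k<n$, a rule that merges two blocks and transforms $p_{n,k+1}$ into $p_{n,k}$. Composing these rules and reversing time gives a Gibbs fragmentation.

Set $B_{m,k}=0$ if $m<k$, and $B_{m,0}=0$ for $m\ge1$. For $k\ge2$ and $m\ge k-1$, let
$$\rho_k(m)=B_{m,k}/B_{m,k-1}.$$
Choose an affine function $\varphi(j)=\lambda j+\mu$ with $\lambda\ge0$ and $\varphi(1)>0$. Define
$$J(t,s)=\binom{s-1}{t-1}\frac{w_t\,w_{s-t}}{w_s}\,\varphi(s-t)\quad(1\le t<s),\qquad (Ju)(s)=\sum_{t<s}J(t,s)u(t).$$
Consider the following conditions.

* **(H1)** For each $t$, $J(t,s)$ is nonincreasing in $s>t$.
* **(H2)** $J1$ is nondecreasing.
* **(H3)** If $2\le k\le m<n$ and $\rho_k(m)<\rho_{k+1}(n)$, then $\rho_k$ is nondecreasing on $\{k-1,\dots,m\}$.

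**Lemma 9.** *Assume (H1) and (H2). If $u^+=\max(u,0)$ is nondecreasing, then so is $(Ju)^+$.*

*Proof.* The function $J\mathbf 1_{[a,\infty)}$ vanishes for $s\le a$. For $s\ge a$ it equals $J1(s)-\sum_{t<a}J(t,s)$, which is nondecreasing. Hence $J$ preserves the nonnegative nondecreasing functions.

If $u\le0$, there is nothing to prove. Otherwise, let $a$ be the first index with $u(a)>0$. Then $Ju(s)\le0$ for $s\le a$. For $s\ge a$,
$$Ju(s)=J(u^+)(s)-\sum_{t<a}J(t,s)\,|u(t)|,$$
which is nondecreasing. ∎

**Proposition 10.** *Under (H1)–(H3), a Gibbs fragmentation exists for every $n$.*

*Proof.* We construct the merging rules by induction on $n$. The case $k=1$ is trivial. Let $2\le k<n$ and $L=n-k+1$.

Take a partition with law $p_{n,k+1}$, and let $t<L$ be the size of the block containing $1$. The sum of $\varphi(|C|)$ over the other $k$ blocks is
$$\Phi(t)=\lambda(n-t)+\mu k .$$
This is positive and nonincreasing in $t$. For a function $q$ to be chosen, proceed as follows.

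* With probability $q(t)$, merge the block containing $1$ with another block $C$, chosen with probability $\varphi(|C|)/\Phi(t)$.
* Otherwise, apply the inductively constructed rule to the other $k$ blocks. Given their union, they have the Gibbs law $p_{n-t,k}$.

Put $R(s)=\rho_k(n-s)$ and $\psi=J(q/\Phi)$. Note that $R(s)>0$ for $s<L$, while $R(L)=0$. Let $\pi$ be a partition into $k$ blocks in which the block containing $1$ has size $s$. The rule produces $\pi$ with probability
$$\frac{w(\pi)}{B_{n,k+1}}\Big[(1-q(s))R(s)+\psi(s)\Big], \tag{6}$$
where the first term in the bracket is absent if $s=L$. We need the bracket to equal $c:=\rho_{k+1}(n)$.

Since $\psi(s)$ depends only on $q(1),\dots,q(s-1)$, the equations
$$(1-q(s))R(s)+\psi(s)=c\qquad(1\le s<L)$$
determine real numbers $q(1),\dots,q(L-1)$. For any real $q$, formula (6) defines a signed measure of total mass $1$. With our choice of $q$, it agrees with $p_{n,k}$ on all partitions with $s<L$. Comparing total masses gives
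$$\psi(L)=c. \tag{7}$$

It remains to prove that $0\le q\le1$. For $s<L$,
$$q(s)<0\iff R(s)+\psi(s)<c,\qquad q(s)>1\iff\psi(s)>c.$$
We show that either violation would persist up to $L$.

Suppose that $a$ is the first index with $q(a)<0$. Then $\psi(a)\ge0$, so $R(a)<c$. By (H3), $R$ is nonincreasing on $[a,L]$. If $a<s\le L$ and $q<0$ on $[a,s)$, then (H1) gives
$$\psi(s)\le\sum_{t<a}J(t,s)\frac{q(t)}{\Phi(t)}\le\psi(a),$$
and so $R(s)+\psi(s)<c$. By induction this holds at $s=L$, contradicting (7).

Suppose instead that $a$ is the first index with $q(a)>1$. By Lemma 9, $H=J(1/\Phi)$ is nondecreasing on $[1,L]$. If $a<s\le L$ and $q>1$ on $[a,s)$, then (H1) gives
$$
\begin{aligned}
\psi(s)&\ge H(s)-\sum_{t<a}J(t,s)\frac{1-q(t)}{\Phi(t)}\\
&\ge H(a)-\sum_{t<a}J(t,a)\frac{1-q(t)}{\Phi(t)}=\psi(a)>c.
\end{aligned}
$$
By induction $\psi(L)>c$, again contradicting (7). ∎

### Proof of Theorem 3

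Take $\varphi=1$, and put $x_j=w_j/j!$. Then
$$J(t,s)=\frac{t\,x_t\,x_{s-t}}{s\,x_s},\qquad J1(s)=\frac{B_{s,2}}{w_s}.$$
Log-convexity of $(x_j)$ gives (H1), and (H2) is assumed.

Let $v_k(s)=(k-1)!\,B_{s,k}/w_s$. Counting partitions into $k+1$ blocks with a marked block not containing $1$ gives $v_{k+1}=Jv_k$. Hence, for $k\ge2$ and $c>0$,
$$v_k-c\,v_{k-1}=J^{k-2}(J1-c).$$
By Lemma 9, once this function is positive it stays positive. Since $c$ is arbitrary, $v_k/v_{k-1}=(k-1)\rho_k$ is nondecreasing. This gives (H3), and Proposition 10 applies.

Finally, suppose that $y_j=jx_j=w_j/(j-1)!$ is log-concave. Then each term of
$$\frac{B_{s,2}}{w_s}=\sum_{i=1}^{s-1}x_i\,\frac{y_{s-i}}{y_s}$$
is nondecreasing in $s$. This proves the last assertion. ∎

## 4. Ewens–Pitman partitions

We prove Theorem 4. The weights (1) satisfy $w_{j+1}=(j-\alpha)w_j$.

### 4.1 The range $-1\le\alpha\le0$

In the notation above, $x_{j+1}/x_j=1-(1+\alpha)/(j+1)$ is nondecreasing, and $y_{j+1}/y_j=1-\alpha/j$ is nonincreasing. So Theorem 3 applies.

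### 4.2 The range $0<\alpha<1$

We use Proposition 10 with $\varphi(j)=j-\alpha$. Put $\gamma=1-\alpha$, and write $(\gamma)_j$ for the rising factorial, so that $w_j=(\gamma)_{j-1}$. Then $J(t,s)=\binom{s-1}{t-1}w_tw_{s-t+1}/w_s$. Direct calculation and the Vandermonde identity give
$$\frac{J(t,s+1)}{J(t,s)}=\frac{1-\alpha/(s-t+1)}{1-\alpha/s}\le1,\qquad J1(s)=\frac{(2\gamma)_{s-1}}{(\gamma)_{s-1}}-1.$$
Thus (H1) and (H2) hold.

Call a sequence *unimodal* if it is first nondecreasing and then nonincreasing; either part may be absent. Condition (H3) follows from the next two claims. Indeed, if $m<n$ and $\rho_k(m)<\rho_{k+1}(n)\le\rho_k(n-1)$, then a unimodal $\rho_k$ must be nondecreasing up to $m$.

Both claims use the standard recurrence obtained by inserting the element $m+1$:
$$B_{m+1,k}=(m-k\alpha)B_{m,k}+B_{m,k-1}. \tag{8}$$

**Claim 1.** *If $2\le k<n$, then $\rho_{k+1}(n)\le\rho_k(n-1)$.*

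This inequality appears in [6, Section 4]. We give a direct proof.

*Proof.* Put $G_j(k)=B_{k+j,k}$ for $k\ge1$. Then $G_0=1$. For $j\ge1$, (8) gives
$$G_j(k)=z_1+\dots+z_k,\qquad z_i=(j-1+i\gamma)\,G_{j-1}(i).$$
Suppose that $G_{j-1}$ is log-concave. Then so is $z$, and hence
$$G_j(k)/z_k=\sum_{i=0}^{k-1}z_{k-i}/z_k$$
is nondecreasing in $k$. It follows that $G_j(k)/G_{j-1}(k)$ is nondecreasing. It also follows that $G_j(k-1)/G_j(k)=1-z_k/G_j(k)$ is nondecreasing, so $G_j$ is log-concave. By induction, both conclusions hold for all $j\ge1$.

With $j=n-k$, we obtain
$$\frac{B_{n,k+1}}{B_{n-1,k}}=\frac{G_{j-1}(k+1)}{G_{j-1}(k)}\le\frac{G_{j-1}(k)}{G_{j-1}(k-1)}\le\frac{G_j(k)}{G_j(k-1)}=\frac{B_{n,k}}{B_{n-1,k-1}}.$$
This is the claim. ∎

**Claim 2.** *Each $\rho_k$ is unimodal. If $k\alpha>k-1$, then $\rho_k$ is nonincreasing on $[k,\infty)$.*

*Proof.* We use induction on $k$. For $m\ge k-1$, put
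$$\tau(m)=\big(\alpha+B_{m,k-2}/B_{m,k-1}\big)^{-1}.$$
For $k=2$ this is constant. For $k\ge3$ it is an increasing function of $\rho_{k-1}(m)$, so it is unimodal by induction. By (8),
$$\rho_k(m+1)=\theta_m\,\rho_k(m)+(1-\theta_m)\,\tau(m),\qquad \theta_m=\frac{m-k\alpha}{m-k\alpha+1/\tau(m)}.$$
The denominator equals $B_{m+1,k-1}/B_{m,k-1}>0$. So $\theta_m<1$ always, and $\theta_m\ge0$ exactly when $m\ge k\alpha$. In particular, $\theta_m\ge0$ for $m\ge k$.

We use the following observation.

$(*)$ If $m\ge k$, $\rho_k(m)\ge\tau(m)$, and $\tau$ is nonincreasing on $[m,\infty)$, then $\rho_k$ is nonincreasing on $[m,\infty)$.

Indeed, $\rho_k(m)\ge\rho_k(m+1)\ge\tau(m)\ge\tau(m+1)$, and we may iterate.

Suppose first that $k\alpha>k-1$. Then $(k-1)\alpha>k-2$, so $\tau$ is nonincreasing on $[k-1,\infty)$. Since $\rho_k(k-1)=0$ and $\theta_{k-1}<0$, we have $\rho_k(k)\ge\tau(k-1)\ge\tau(k)$. Apply $(*)$ with $m=k$.

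Suppose now that $k\alpha\le k-1$, so that every $\theta_m$ lies in $[0,1)$. Starting from $0$, the sequence $\rho_k$ is nondecreasing up to the first $m$, if any, with $\rho_k(m)>\tau(m)$. For this $m$ we have $m\ge k$ and $\tau(m)<\rho_k(m)\le\tau(m-1)$. Being unimodal, $\tau$ is nonincreasing from $m$ on, and $(*)$ applies. ∎

This proves existence for $0<\alpha<1$.

### 4.3 Nonexistence for $\alpha\le-8$

Put $\sigma=-\alpha$. The exponential generating function of the weights is $((1-z)^{-\sigma}-1)/\sigma$. For fixed $k$, as $n\to\infty$,
$$A_k(n):=[z^n]\big((1-z)^{-\sigma}-1\big)^k\sim\frac{n^{k\sigma-1}}{\Gamma(k\sigma)}.$$

Let $n=2m$, and let $P_k$ be the probability under $p_{n,k}$ that some block has size $m$. If $\Pi_2$ has two blocks of size $m$, one of them survives in $\Pi_3$. So a Gibbs fragmentation requires $P_3\ge P_2$. But
$$P_2=\frac{A_1(m)^2}{A_2(2m)},\qquad P_3=\frac{3A_1(m)A_2(m)}{A_3(2m)}.$$
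Using Stirling's bounds $1\le\Gamma(x)/(\sqrt{2\pi}\,x^{x-1/2}e^{-x})\le e^{1/(12x)}$, we get
$$\lim_{m\to\infty}\frac{P_3}{P_2}=3\cdot2^{-\sigma}\,\frac{\Gamma(\sigma)\Gamma(3\sigma)}{\Gamma(2\sigma)^2}\le2\sqrt3\,\Big(\frac{27}{32}\Big)^{\sigma}e^{1/(9\sigma)}.$$
The right side is decreasing in $\sigma$ and is less than $0.91$ at $\sigma=8$. This completes the proof of Theorem 4. ∎
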